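# The motive of O'Grady's tenfolds from the fibres of the resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floccari, Fu and Zhang proved that the motives of O'Grady's ten-dimensional moduli spaces, of their stable loci and of their crepant resolutions are generated by the motive of the underlying K3 or abelian surface. We give a simpler proof. The exceptional divisor of the crepant resolution is singular, but its Voevodsky motive is a Chow motive, and it can be read off from the fibres of the resolution. So there is no need to pass to a normal crossing model and analyse its strata.

## 1. Introduction

We work over $\mathbb C$. Motives and Chow groups have rational coefficients. Varieties are quasi-projective and resolutions are projective.

Let $S$ be a projective K3 or abelian surface with a Brauer class $\alpha$. Let $v_0$ be a primitive Mukai vector with $v_0^2=2$, and let $\sigma$ be a generic stability condition on $D^b(S,\alpha)$. As in [FFZ, §4.1], genericity means that semistable objects of class $v_0$ are stable, and that strictly semistable objects of class $2v_0$ have two stable factors of class $v_0$.

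Let $\mathcal M$ be the moduli space of $\sigma$-semistable objects of class $2v_0$, and let $\mathcal M^{\rm st}$ be its stable locus. Write $M(-)$ and $M_c(-)$ for Voevodsky's motive and motive with compact support. Let $\mathcal C$ be the smallest full subcategory of Chow motives that contains $M(S)$ and is closed under sums, summands, tensor products and duals. It contains the Lefschetz motive $\mathbb L=\mathbb Q(1)[2]$.

**Theorem** (Floccari–Fu–Zhang [FFZ, Theorem 1.3]).

1. *The motives $M(\mathcal M^{\rm st})$, $M_c(\mathcal M^{\rm st})$ and $M(\mathcal M)=M_c(\mathcal M)$ lie in the triangulated category generated by $\mathcal C$.*
2. *The Chow motive of every crepant resolution of $\mathcal M$ lies in $\mathcal C$.*

### Previous work

Markman [Mar] expressed the diagonal of a moduli space of stable sheaves as a Chern class, and Marian and Zhao [MaZ] extended this to stable complexes. Bülles [Bül] deduced that smooth projective moduli spaces have their motive in $\mathcal C$.

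Floccari, Fu and Zhang apply Bülles' argument to $\mathcal M^{\rm st}$ and close up the resulting cycles in a compactification. The work lies in controlling the boundary. For this they use:

- O'Grady's construction [OG] by two blow-ups and a contraction, which provides a non-crepant resolution with normal crossing boundary;
- global descriptions of five varieties in that construction, as a Hilbert square, a $\mathbb P^1$-bundle, a $\mathbb P^2$-bundle, a conic bundle and a quadric bundle;
- the motives of these varieties, computed by formulas of Manin and Vial;
- Rieß's theorem [Rie] on birational hyper-Kähler varieties, to reach an arbitrary crepant resolution.

Their second argument uses the same geometry together with weight structures. Fu, Laterveer and Vial [FLV, Theorem 1.2] later bounded the powers of $S$ that occur, with the same treatment of the boundary. I know of no other proof.

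### What is new

The proof below uses none of these four ingredients, and no weight structures. It works on the crepant resolution itself. Let $D$ be the exceptional divisor, and let $N$ be the fourfold of stable objects of class $v_0$. The new step is the formula

$$
M(D)\;\cong\;M(\operatorname{Sym}^2N)\otimes(\mathbb Q\oplus\mathbb L)\;\oplus\;M(N)\otimes(\mathbb L^2\oplus\mathbb L^3). \tag{1}
$$

Its proof uses only the isomorphism types of the closed fibres of the resolution. It shows that $M(D)$ is a Chow motive, so $D$ can serve as the boundary although it is singular. The same fibres show that the crepant resolution is unique.

I keep Bülles' use of Markman's formula, and the idea from [FFZ] of closing up the cycles. Markman's formula is quoted in the earlier proofs; the appendix proves it. No result of [FFZ] or [Bül] is assumed. The argument also gives the theorems of [FFZ] on cubic fourfolds (§5). The second part of [FFZ], on André motives, is not treated here.

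## 2. Background

### The resolution

We use the following description of $\mathcal M$. Fibres are always given their reduced structure.

**(G)** *The variety $\mathcal M$ is normal and projective, and $N$ is a smooth projective fourfold. The complement $\Sigma=\mathcal M\setminus\mathcal M^{\rm st}$ is $\operatorname{Sym}^2N$; let $\Omega\cong N$ be its diagonal. The blow-up $\pi\colon X\to\mathcal M$ along $\Sigma$ is a crepant resolution. Its fibres over $\Sigma\setminus\Omega$ are isomorphic to $\mathbb P^1$, and its fibres over $\Omega$ are smooth quadric threefolds.*

For sheaves this is the construction of Lehn and Sorger [LS, Théorèmes 1.1, 2.1, 4.5]; the fibres are listed in [LS, §2]. It depends only on the local structure of $\mathcal M$, which is the same for twisted sheaves and Bridgeland semistable objects. See [MeZ, Proposition 2.2 and §2.2], [LPZ, §3] and [Dav, Theorem 5.11].

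We put $D=\pi^{-1}(\Sigma)$, so that $X\setminus D=\mathcal M^{\rm st}$.

### Markman's formula

Choose a Brauer–Severi variety $Y\to S$ on which $\alpha$ becomes trivial, with $Y=S$ if $\alpha=0$. Pull-back embeds $D^b(S,\alpha)$ fully faithfully in $D^b(Y)$.

Let $U$ be a moduli space of stable objects of class $v$; we need $U=N$ and $U=\mathcal M^{\rm st}$. It is smooth of even dimension $d=v^2+2$. There is a Brauer–Severi variety $p\colon P\to U$ such that a universal object $\mathcal E$ exists on $P\times Y$ (see [Mar, §3] and [MaZ]). Using the projections from $P\times Y\times P$, put

$$
K=-\big[R\mathrm{pr}_{13*}R\mathcal Hom(\mathrm{pr}_{12}^*\mathcal E,\mathrm{pr}_{23}^*\mathcal E)\big]\in K_0(P\times P).
$$

Markman's formula, which does not require $U$ to be proper, is

$$
c_d(K)=(p\times p)^*[\Delta_U]\quad\text{in }\operatorname{CH}^d(P\times P). \tag{2}
$$

### Motives

We use the following standard properties [Voe], [CD].

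**(M1)** The functor $M_c$ is covariant for proper maps and contravariant for étale maps. It ignores nilpotents, takes products to tensor products, and agrees with $M$ on projective varieties. A closed subset $Z\subset V$ gives a localization triangle $M_c(Z)\to M_c(V)\to M_c(V\setminus Z)$. The first Chern class $h$ of a line bundle on $V$ acts by cap product $h\colon M_c(V)\to M_c(V)\otimes\mathbb L$, compatibly with these operations.

**(M2)** If $W$ is smooth of dimension $d$, then $M(W)\cong M_c(W)^\vee\otimes\mathbb L^d$. If $W$ is also projective, then $\operatorname{Hom}(M(W),M_c(V))=\operatorname{CH}_d(W\times V)$ for every $V$, compatibly with proper push-forward in $V$.

**(M3)** Chow motives form a full subcategory of Voevodsky motives, and $\operatorname{Hom}(A,B[1])=0$ for Chow motives $A,B$.

**(M4)** If a finite group $G$ acts on a smooth projective variety $W$, then $M(W/G)$ is the invariant summand of $M(W)$.

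## 3. The motive of the exceptional divisor

We need a Leray–Hirsch lemma. For related statements see [Via] and [AH].

**Lemma 1.** *Let $F$ be $\mathbb P^r$ or a smooth quadric of odd dimension $r$. Let $f\colon V\to B$ be a projective morphism whose closed fibres are all isomorphic to $F$, and let $h$ be an ample class on $V$. Then*

$$
\varphi=(f_*\circ h^i)_{0\le i\le r}\colon\;M_c(V)\longrightarrow M_c(B)\otimes(\mathbb Q\oplus\mathbb L\oplus\dots\oplus\mathbb L^r)
$$

*is an isomorphism.*

*Proof.* By localization and noetherian induction, we may replace $B$ by any non-empty open subset. We may also replace $B$ by a finite étale cover $g\colon B'\to B$. Indeed $g_*g^*=\deg g$, so $\varphi$ is a retract of the corresponding map over $B'$.

After shrinking $B$, the map $V_{\rm red}\to B_{\rm red}$ is smooth with fibres $F$. It is étale locally trivial because $H^1(F,T_F)=0$. The two reductions therefore let us assume that $V=B\times F$. Since $H^1(F,\mathcal O_F)=0$, a further shrinking makes $h$ the pull-back of an ample class on $F$.

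Now $\varphi$ is the identity of $M_c(B)$ tensored with $(h^i)\colon M(F)\to\bigoplus_i\mathbb L^i$. This last map is an isomorphism, because $F$ is cellular and $1,h,\dots,h^r$ is a basis of its rational Chow ring. ∎

**Proposition 2.** *Formula (1) holds.*

*Proof.* Put $Q=\pi^{-1}(\Omega)$ and $T=\mathbb Q\oplus\mathbb L$, and let $h$ be an ample class on $X$. The maps $(\pi_*,\pi_*\circ h)$ give a morphism of localization triangles

$$
\begin{array}{ccccc}
M_c(D\setminus Q)[-1]&\xrightarrow{\ \partial\ }&M(Q)&\longrightarrow&M(D)\\
\downarrow&&\downarrow{\scriptstyle\psi}&&\downarrow\\
M_c(\Sigma\setminus\Omega)\otimes T[-1]&\longrightarrow&M(\Omega)\otimes T&\longrightarrow&M(\Sigma)\otimes T.
\end{array}
$$

The cone of $\partial$ is $M(D)$. By Lemma 1 with $r=1$, the left vertical arrow is an isomorphism, so the cone of $\psi\partial$ is $M(\Sigma)\otimes T$. By Lemma 1 with $r=3$, the map $\psi$ is a split surjection with kernel $R=M(\Omega)\otimes(\mathbb L^2\oplus\mathbb L^3)$, so its cone is $R[1]$. The octahedral axiom gives a triangle

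$$
R\longrightarrow M(D)\longrightarrow M(\Sigma)\otimes T\longrightarrow R[1].
$$

Both $R$ and $M(\Sigma)\otimes T$ are Chow motives, the latter by (M4). By (M3) the last arrow is zero, so the triangle splits. ∎

## 4. Proof of the theorem

The next lemma is the argument of Bülles and of Floccari–Fu–Zhang. Because we state it in Voevodsky's category, it needs no hypothesis on the boundary.

**Lemma 3.** *Let $U$ be a moduli space of stable objects as in §2, of dimension $d$. Let $W$ be a smooth projective compactification of $U$, with boundary $Z=W\setminus U$. Then $M(W)$ is a direct summand of*

$$
A\;\oplus\;M(Z)\;\oplus\;\big(M(Z)^\vee\otimes\mathbb L^d\big)\qquad\text{for some }A\in\mathcal C .
$$

*Proof.* Since $Y$ is proper, correspondences $a\in\operatorname{CH}^*(P\times Y^k)$ and $b\in\operatorname{CH}^*(Y^k\times P)$ have a composite $b\circ a\in\operatorname{CH}^*(P\times P)$. By Grothendieck–Riemann–Roch, $\operatorname{ch}(K)$ is such a composite, with $k=1$, $a=-\operatorname{ch}(\mathcal E^\vee)\operatorname{td}(Y)$ and $b=\operatorname{ch}(\mathcal E)$.

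The intersection product of composites through $Y^k$ and $Y^l$ is a composite through $Y^k\times Y^l$, namely
$$(b\circ a)\cdot(b'\circ a')=(b\cdot b')\circ(a\cdot a').$$
As $c_d(K)$ is a polynomial in the components of $\operatorname{ch}(K)$, it is a sum of composites.

Choose $\eta\in\operatorname{CH}^*(P)$ with $p_*\eta=[U]$; a rational multiple of a power of an ample class will do. Multiply (2) by $\eta\times\eta$ and push forward to $U\times U$. This gives

$$
\Delta_U=\sum_i b_i\circ a_i
$$

with homogeneous cycles $a_i$ on $U\times Y^{k_i}$ and $b_i$ on $Y^{k_i}\times U$.

Extend these to cycles $\bar a_i$ on $W\times Y^{k_i}$ and $\bar b_i$ on $Y^{k_i}\times W$. The complement of $U\times U$ is $(W\times Z)\cup(Z\times W)$. So the localization sequence for Chow groups gives

$$
\Delta_W=\sum_i\bar b_i\circ\bar a_i+z_1+{}^tz_2,\qquad z_1,z_2\in\operatorname{CH}_d(W\times Z).
$$

Read this as an identity in $\operatorname{End}M(W)$. The term $\bar b_i\circ\bar a_i$ factors through $M(Y)^{\otimes k_i}\otimes\mathbb L^{n_i}$ for some integer $n_i$. This motive lies in $\mathcal C$, by Lemma 1 applied to $Y\to S$. By (M2), $z_1$ and $z_2$ factor through $M(Z)$. Dually, the transpose ${}^tz_2$ factors through $M(Z)^\vee\otimes\mathbb L^d$. Thus the identity of $M(W)$ factors through the stated sum. ∎

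The last lemma is a case of a familiar uniqueness phenomenon; compare [FN].

**Lemma 4.** *Every crepant resolution $X'\to\mathcal M$ is isomorphic to $X$.*

*Proof.* Take a common resolution $f\colon W\to X$, $g\colon W\to X'$. By crepancy $K_{W/X}=K_{W/X'}$, so $f$ and $g$ have the same exceptional divisors. Hence $X\dashrightarrow X'$ is an isomorphism in codimension one.

Let $H'$ be a general very ample divisor on $X'$, and let $H$ be its strict transform on $X$. Then $H$ does not contain the divisor $\pi^{-1}(\Sigma\setminus\Omega)$, so $H\cdot\ell\ge0$ for a general fibre $\ell\cong\mathbb P^1$ over $\Sigma$. Every fibre over $\Sigma$ has Picard number one and contains a specialization of $\ell$. Therefore $H$ is nef on all fibres of $\pi$.

The divisor $B=f^*H-g^*H'$ is exceptional for both $f$ and $g$. Moreover $B$ is $g$-nef and $-B$ is $f$-nef. The negativity lemma [KM, Lemma 3.39] says that an exceptional, relatively nef divisor is $\le0$. Hence $B=0$.

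Since $H'$ is ample, $g$ contracts every curve that $f$ contracts. So $X\dashrightarrow X'$ is a morphism. It is birational, contracts no divisor and has smooth target, so it is an isomorphism. ∎

**Proof of the Theorem.** Lemma 3 with $U=W=N$ gives $M(N)\in\mathcal C$. By (1) and (M4), $M(\Sigma)$ and $M(D)$ lie in $\mathcal C$. Lemma 3 with $U=\mathcal M^{\rm st}$ and $W=X$ now gives $M(X)\in\mathcal C$. Together with Lemma 4, this proves part 2.

Part 1 follows from the localization triangles

$$
M(D)\to M(X)\to M_c(\mathcal M^{\rm st}),\qquad M(\Sigma)\to M(\mathcal M)\to M_c(\mathcal M^{\rm st}),
$$

and the duality $M(\mathcal M^{\rm st})\cong M_c(\mathcal M^{\rm st})^\vee\otimes\mathbb L^{10}$. ∎

## 5. Cubic fourfolds

Let $Y$ now be a smooth cubic fourfold. Replace $D^b(S,\alpha)$ by the Kuznetsov component of $D^b(Y)$, with a generic stability condition in the distinguished component, and let $\mathcal C$ be generated by $M(Y)$.

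The Serre functor of the Kuznetsov component is $[2]$, so the proof of (2) below applies. Statement (G) holds by [LPZ, §3]. Sections 3 and 4 therefore apply unchanged. Lemma 3 with empty boundary gives [FFZ, Theorem 1.5]. The proof of the Theorem gives [FFZ, Theorem 1.8], for every smooth cubic and every $v_0$ with $v_0^2=2$. The assertion about Chow motives in this generality is also in [FLV, Theorem 1.3].

## Appendix. Proof of Markman's formula

Formula (2) follows from [Mar, Lemma 4], as explained in [MaZ]. Here is a short proof. The blow-up is Markman's. The Chern class computation, which replaces his use of the excess Porteous formula, is modelled on the irreducibility proof in [KLS].

Put $Z=P\times_UP$. It is smooth of codimension $d$ in $P\times P$, and $[Z]=(p\times p)^*[\Delta_U]$.

**The complex.** Stability and Serre duality show that $\operatorname{Ext}^i(\mathcal E_x,\mathcal E_y)=0$ for $i\notin\{0,1,2\}$. For $i=0,2$ this group is zero off $Z$ and one-dimensional on $Z$. So the relative $R\mathcal Hom$ is represented by a complex of vector bundles

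$$
A_0\xrightarrow{a}A_1\xrightarrow{b}A_2,
$$

and $K=[A_1]-[A_0]-[A_2]$ has rank $v^2=d-2$.

The sheaf $\operatorname{coker}b$ is locally cyclic, so it is a line bundle on a closed subscheme $Z'$. A morphism $T\to P\times P$ factors through $Z'$ exactly when the pull-back of $\operatorname{coker}b$ locally surjects onto $\mathcal O_T$. By relative Serre duality, this means that locally on $T$ there is a fibrewise non-zero map from the second family of objects to the first. By stability such a map is an isomorphism. Hence $Z'=Z$ as schemes. Serre duality exchanges the two factors of $P\times P$, so $\operatorname{coker}a^\vee$ is also a line bundle on $Z$.

**The blow-up.** Let $\beta$ be the blow-up of $P\times P$ along $Z$, with exceptional divisor $E$. The cokernel of $\beta^*b$ is a line bundle $L_2$ on $E$, so the image $A_2'$ of $\beta^*b$ is a vector bundle. Dually, $\beta^*A_0$ lies in a subbundle $A_0'\subset\beta^*A_1$ with $A_0'/\beta^*A_0=L_0(E)$, where $L_0$ is a line bundle on $E$. Both $L_0$ and $L_2$ are pulled back from $Z$.

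The middle cohomology $V$ of $A_0'\hookrightarrow\beta^*A_1\twoheadrightarrow A_2'$ is a vector bundle of rank $d-2$, and

$$
c(V)=\beta^*c(K)\cdot\varepsilon,\qquad\varepsilon=c\big([L_2]-[L_0(E)]\big).
$$

If $L_0$ and $L_2$ are trivial, then $[L_2]-[L_0(E)]=2[\mathcal O]-[\mathcal O(E)]-[\mathcal O(-E)]$, so $\varepsilon=(1-E^2)^{-1}$. In general, Riemann–Roch for the embedding of $E$ [Ful, Theorem 15.3] shows that $\varepsilon$ differs from this class by push-forwards from $E$ of multiples of $c_1(L_0)$ and $c_1(L_2)$. Under $\beta_*$ these terms contribute only in codimension greater than $d$.

We have $\beta_*E^k=0$ for $0<k<d$, and $\beta_*E^d=(-1)^{d-1}[Z]$. Since $d$ is even,

$$
\beta_*\varepsilon=1-[Z]+(\text{terms of codimension}>d).
$$

Finally $c_d(V)=0$, because $V$ has rank $d-2$. Therefore $0=\beta_*c_d(V)=c_d(K)-[Z]$. ∎
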